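\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathsf{E}}

\begin{document}

\title{A Short Potential-Function Proof of the Achievable Rates of Posterior Matching for the BSC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Naghshvar \emph{et al.}, Yang \emph{et al.}, and Antonini, Gimelshein and Wesel have bounded the expected blocklength of posterior matching over the binary symmetric channel (BSC) with noiseless feedback. Antonini \emph{et al.} give one bound for encoders that meet an averaged drift constraint, and a tighter one for encoders that use small-enough-absolute-difference (SEAD) partitioning. Their analysis sums over rounds of communication and confirmation, imports a Markov-chain first-passage result, and constructs a surrogate process. This paper proves both bounds, with the same constants, by examining a single channel use. An explicit piecewise linear function of the log-likelihood ratio of the transmitted message gains at least the capacity per use on average, and its largest value before decoding gives the bound. The same argument shows that small-enough-difference (SED) partitioning attains the tighter bound for every individual message.
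\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider a transmitter that holds a message $\theta$, uniform on a set $\Omega$ of $M\ge 2$ elements, and a BSC with crossover probability $p\in(0,\frac12)$. Let $q\triangleq 1-p$. Noiseless feedback lets the input $X_{t+1}$ depend on both $\theta$ and the past outputs $Y^t=(Y_1,\dots,Y_t)$. The receiver decides at a stopping time $\tau$ and may err with probability at most $\epsilon\in(0,\frac12)$. The rate is $\log_2(M)/\E[\tau]$, so an upper bound on $\E[\tau]$ is an achievability result.

\subsection{Background}

Horstein \cite{Horstein1963} proposed a sequential scheme for this channel, which Shayevitz and Feder \cite{Shayevitz2011} generalized to posterior matching. Burnashev \cite{Burnashev1976} found the optimal error exponent of variable-length feedback codes, using a communication phase and a confirmation phase. Naghshvar \emph{et al.} \cite{Naghshvar2012,Naghshvar2015} attained that exponent with the deterministic SED encoder. Yang \emph{et al.} \cite{Yang2022} sharpened the non-asymptotic analysis of SED on the BSC by means of a surrogate martingale and a Markov chain.

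Antonini, Gimelshein and Wesel \cite{Antonini2023} relaxed SED to SEAD, which admits a low-complexity encoder, and also improved the bound of \cite{Yang2022}. Their general theorem \cite[Thm.~1]{Antonini2023} and their SEAD bound \cite[Thm.~3]{Antonini2023} are the subject of this paper. More recently, Yavas \cite{Yavas2026} extended the analysis of SED to a broad class of binary-input symmetric channels. That work treats communication, confirmation and recovery separately, and its bound does not cover SEAD. We know of no proof of the two bounds of \cite{Antonini2023} other than the original one.

\subsection{Contributions}

The two bounds belong to \cite{Antonini2023}. This paper contributes the following:
\begin{itemize}
\item One potential function with a parameter $B$ proves both bounds, for all $M$, $p$ and $\epsilon$. The proof uses Bayes' rule, elementary inequalities for the logarithm and one telescoping sum. It has no decomposition into rounds, first-passage analysis, surrogate process or optimization, and it relies on no result from the papers above.
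\item The general theorem is proved from only two of its five original hypotheses.
\item For SED encoders, the tighter bound is shown to hold conditionally on each message.
\end{itemize}

\subsection{Organization}

Sec.~\ref{sec:scheme} fixes notation and reviews the earlier analyses. Sec.~\ref{sec:bounds} states Thms.~\ref{thm:general} and~\ref{thm:sead} and defines the potential. Sec.~\ref{sec:lemmas} states three lemmas and deduces Thm.~\ref{thm:general}. Sec.~\ref{sec:proofs} proves the lemmas and Thm.~\ref{thm:sead}. Sec.~\ref{sec:extension} treats other initial distributions and individual messages, and Sec.~\ref{sec:conclusion} concludes.

\section{Posterior Matching by Partitioning}
\label{sec:scheme}

\subsection{Communication Scheme}

Define the posterior and the log-likelihood ratio of message $i$ by
\begin{equation}
\rho_i(t)\triangleq\Pr(\theta=i\mid Y^t),\qquad U_i(t)\triangleq\ln\frac{\rho_i(t)}{1-\rho_i(t)} .
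\end{equation}
Since $p>0$, every posterior lies strictly between $0$ and $1$. After time $t$, the encoder splits $\Omega$ into two sets $S_0$ and $S_1$ determined by $Y^t$, and sends $X_{t+1}=x$ if $\theta\in S_x$. Let $P_x\triangleq\sum_{i\in S_x}\rho_i(t)$. We call a message \emph{isolated} if it is the only element of its set. The receiver stops at
\begin{equation}
\tau\triangleq\min\{t:\max_i\rho_i(t)\ge 1-\epsilon\}
\end{equation}
and outputs the most likely message, which is wrong with probability at most $\epsilon$.

We use the constants
\begin{gather}
d\triangleq q-p,\qquad r\triangleq\frac pq,\qquad C_2\triangleq\ln\frac qp,\qquad C_1\triangleq dC_2,\qquad
N\triangleq\left\lceil\frac{1}{C_2}\ln\frac{1-\epsilon}{\epsilon}\right\rceil,\\
C\triangleq q\ln(2q)+p\ln(2p)=\ln(2q)-pC_2 . \label{eq:C}
\end{gather}
Here $C$ is the capacity in nats. The bounds below do not depend on the base of the logarithm. In \cite{Antonini2023} the base is $2$, and $r$ is written $2^{-C_2}$.

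When a history $Y^t=y^t$ is fixed, we write $\rho_i$ and $U_i$ for $\rho_i(t)$ and $U_i(t)$, and we define the drift
\begin{equation}
V_i\triangleq\E[U_i(t+1)-U_i(t)\mid Y^t=y^t,\theta=i].
\end{equation}

\subsection{Earlier Analyses and the Ideas Taken from Them}

Message $i$ is in its \emph{confirmation phase} when $U_i\ge0$. It may enter this phase and fall back from it many times. The proof in \cite{Antonini2023} uses five lemmas to add up the time spent outside the phase, and takes the time spent inside it from the Markov chain of \cite{Yang2022}. Each entry is charged an overshoot of $C_2$. To lower that charge to $\ln(2q)/q$ under SEAD, the proof builds a surrogate process that trails $U_i(t)$, and verifies its properties through two constrained maximizations in two variables.

We instead merge the two phases into one submartingale. That strategy goes back to Burnashev and Zigangirov \cite{Burnashev1975} and is used for SED in \cite[Lemma~8]{Naghshvar2015} and \cite[Thm.~4]{Yang2022}. The last of these is the closest earlier argument. It assumes a drift bound for every message and gives a bound of nearly the same form as Thm.~\ref{thm:general}, but it does not reach the constant of Thm.~\ref{thm:sead}. Expressing the steps of $U_i$ through extrinsic probabilities, as in Lemma~\ref{lem:step}, and averaging drifts over the posterior are both due to \cite{Naghshvar2012,Naghshvar2015}. The constant $\ln(2q)/q$ comes from \cite{Yang2022}. The new ingredients here are the particular potential, which is discontinuous, and the one-step estimates for it.

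\section{The Two Bounds and a Common Potential}
\label{sec:bounds}

Both bounds are expressed through
\begin{equation}
\Gamma(B)\triangleq\frac BC+N\frac{C_2}{C_1}
+r\left(\frac BC-\frac{C_2}{C_1}\right)\frac{1-\frac{\epsilon}{1-\epsilon}\,r}{1-r}. \label{eq:Gamma}
\end{equation}

\subsection{The Bound Under an Averaged Drift Constraint}

\begin{theorem}[{\cite[Thm.~1]{Antonini2023}}]\label{thm:general}
Suppose that at every history before stopping,
\begin{gather}
|U_j(t+1)-U_j(t)|=C_2\quad\text{for every $j$ with } U_j(t)\ge0, \label{eq:H1}\\
\sum_{i\in\Omega}\rho_iV_i\ge C. \label{eq:H2}
\end{gather}
Then
\begin{equation}
\E[\tau]\le\frac{\ln(M-1)}{C}+\Gamma(C_2).
\end{equation}
\end{theorem}

The statement in \cite{Antonini2023} also assumes that every $V_j$ is at least some constant $a>0$, that steps from $U_j\le0$ are at most $C_2$, and that $V_j=C_1$ when $U_j\ge0$. We do not need to assume these. See Sec.~\ref{sec:proof1} for the proof.

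\subsection{The Tighter Bound Under SEAD Partitioning}

\begin{theorem}[{\cite[Thm.~3]{Antonini2023}}]\label{thm:sead}
Suppose that at every history before stopping, $S_0$ is nonempty and the partition meets the SEAD constraints
\begin{gather}
|P_0-P_1|\le\min_{i\in S_0}\rho_i, \label{eq:S1}\\
\rho_j\ge\tfrac12\implies j\text{ is isolated}. \label{eq:S2}
\end{gather}
Then
\begin{equation}
\E[\tau]\le\frac{\ln(M-1)}{C}+\Gamma\!\left(\frac{\ln(2q)}{q}\right). \label{eq:seadbound}
\end{equation}
\end{theorem}

See Sec.~\ref{sec:proof2} for the proof. The surrogate process, which \cite[Thms.~2 and~3]{Antonini2023} introduce in order to reach \eqref{eq:seadbound}, is neither used nor constructed here.

\subsection{A Potential that Replaces the Surrogate Process}

From now on, $B$ is either $C_2$ or $\ln(2q)/q$. The \emph{level} of a real number $u$ is the least integer $n\ge0$ such that $u-nC_2<0$. For $u$ of level $n$, define
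\begin{equation}
F(u)\triangleq r^n(u-nC_2)+\frac Cd\,n+\left(B-\frac Cd\right)\frac{1-r^n}{1-r}. \label{eq:F}
\end{equation}
On the two lowest levels this reads
\begin{equation}
F(u)=\begin{cases}u, & u<0,\\ B+r(u-C_2), & 0\le u<C_2.\end{cases} \label{eq:Flow}
\end{equation}

To motivate \eqref{eq:F}, think of an isolated correct message at level $n\ge1$. Its level is a random walk with drift $d$. If never stopped, it falls back with probability $r^n$, and then it lands at $u-nC_2$. The first term of $F$ therefore pays for a possible fallback in advance. The second term gains $C$ per channel use. The third has no drift and sets the height of $F$ on level $1$. That height is suggested by the last surrogate constraint of \cite[Thm.~2]{Antonini2023}, of which the second line of \eqref{eq:Flow} is the equality case.

\section{Three Lemmas and the Proof of Theorem \ref{thm:general}}
\label{sec:lemmas}

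\subsection{Lemmas Shared by Thms. \ref{thm:general} and \ref{thm:sead}}

Fix a history $y^t$ before stopping. Let $Q_i\in\{P_0,P_1\}$ be the posterior mass of the set that does \emph{not} contain $i$, and let
\begin{equation}
\beta_i\triangleq\frac{Q_i}{1-\rho_i}.
\end{equation}
Thus $Q_i\le\beta_i\le1$, and $\beta_i=1$ exactly when $i$ is isolated. The \emph{surplus} of message $i$ is the amount by which the drift of its potential exceeds capacity:
\begin{equation}
G_i\triangleq\E[F(U_i(t+1))-F(U_i(t))\mid Y^t=y^t,\theta=i]-C.
\end{equation}
The following lemmas are proved in Sec.~\ref{sec:prooflemmas}.

\begin{lemma}\label{lem:step}
Given $Y^t=y^t$ and $\theta=i$, the ratio $U_i(t+1)$ takes the values
\begin{equation}
U_i^+=U_i+\ln\frac{q}{q-d\beta_i},\qquad U_i^-=U_i-\ln\frac{p+d\beta_i}{p} \label{eq:step}
\end{equation}
with probabilities $q$ and $p$, respectively. Each logarithm in \eqref{eq:step} lies in $[0,C_2]$, and equals $C_2$ exactly when $i$ is isolated. Moreover,
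\begin{equation}
V_i-C\ge d^2(2\beta_i-1). \label{eq:V}
\end{equation}
\end{lemma}

We call message $i$ \emph{crossing} if $U_i<0\le U_i^+$.

\begin{lemma}\label{lem:surplus}
The surplus satisfies the following.
\begin{enumerate}
\item[(a)] If $U_i\ge0$ and $i$ is isolated, then $G_i=0$.
\item[(b)] If $U_i<0$, and either $i$ is not crossing or $B=C_2$, then $G_i\ge V_i-C\ge d^2(2\beta_i-1)$.
\item[(c)] If $i$ is crossing and $B=\ln(2q)/q$, then
\begin{equation}
G_i\ \ge\ d\,|U_i|-\frac{d^2}{q}\beta_i(1-\beta_i)\ \ge\ d\ln\frac{Q_i}{\rho_i}. \label{eq:cross}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:time}
If $\sum_i\rho_iG_i\ge0$ at every history before stopping, then
\begin{equation}
\E[\tau]\ \le\ \Gamma(B)-\frac{\E[F(U_\theta(0))]}{C}\ \le\ \Gamma(B)+\frac{\ln(M-1)}{C}. \label{eq:time}
\end{equation}
\end{lemma}

\subsection{Proof of Thm. \ref{thm:general} from the Lemmas}
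\label{sec:proof1}

\begin{IEEEproof}
Take $B=C_2$. By Lemma~\ref{lem:time}, it suffices to show that $\sum_i\rho_iG_i\ge0$. If every $U_i$ is negative, this follows from Lemma~\ref{lem:surplus}(b) and \eqref{eq:H2}.

Otherwise, some $j$ has $U_j\ge0$. Every such $j$ is isolated, by \eqref{eq:H1} and Lemma~\ref{lem:step}, so $G_j=0$ by Lemma~\ref{lem:surplus}(a). Every $i$ with $U_i<0$ then has $\beta_i\ge Q_i=\rho_j\ge\frac12$, so $G_i\ge0$ by Lemma~\ref{lem:surplus}(b).
\end{IEEEproof}

\section{Proofs of Lemmas \ref{lem:step}--\ref{lem:time} and Thm. \ref{thm:sead}}
\label{sec:proofs}

\subsection{Proofs of the Lemmas}
\label{sec:prooflemmas}

\begin{IEEEproof}[Proof of Lemma \ref{lem:step}]
Consider the event that $Y_{t+1}$ equals the label of the set containing $i$. Its probability is $q$ given $\theta=i$, and $(1-\beta_i)q+\beta_ip=q-d\beta_i$ given $\theta\ne i$. Bayes' rule gives \eqref{eq:step}. Both logarithms increase strictly from $0$ to $C_2$ as $\beta_i$ goes from $0$ to $1$. With $w=2\beta_i-1$, the inequality $\ln(1+x)\le x$ gives
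\begin{equation}
V_i=q\ln\frac{2q}{1-dw}+p\ln\frac{2p}{1+dw}\ \ge\ C+qdw-pdw=C+d^2w, \label{eq:tangent}
\end{equation}
which is \eqref{eq:V}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:surplus}]
(a) Here $U_i^\pm=U_i\pm C_2$. The level $n\ge1$ therefore moves to $n\pm1$, and the factor $u-nC_2$ in \eqref{eq:F} does not change. Since
\[
qr^{n+1}+pr^{n-1}=r^n\qquad\text{and}\qquad q(n+1)+p(n-1)=n+d,
\]
the drift of $F$ is exactly $C$.

(b) We have $U_i^-\le U_i<0$, so $F(U_i)=U_i$ and $F(U_i^-)=U_i^-$. If $i$ is not crossing, then also $F(U_i^+)=U_i^+$. If $i$ is crossing and $B=C_2$, then $0\le U_i^+<C_2$, and $F(U_i^+)=C_2-r(C_2-U_i^+)\ge U_i^+$. In both cases $G_i\ge V_i-C$, and \eqref{eq:V} applies.

(c) Again $0\le U_i^+<C_2$, so \eqref{eq:Flow} and \eqref{eq:C} give
\[
qF(U_i^+)=\ln(2q)+p(U_i^+-C_2)=C+pU_i^+ .
\]
Using \eqref{eq:step} and the identity $(q-d\beta_i)(p+d\beta_i)=pq+d^2\beta_i(1-\beta_i)$, we get
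\[
G_i=p\,(U_i^++U_i^-)-U_i=d\,|U_i|-p\ln\left(1+\frac{d^2\beta_i(1-\beta_i)}{pq}\right).
\]
The first inequality of \eqref{eq:cross} follows from $\ln(1+x)\le x$. The second holds because $d\beta_i\le q$ and
\[
|U_i|=\ln\frac{Q_i}{\rho_i}-\ln\beta_i\ \ge\ \ln\frac{Q_i}{\rho_i}+(1-\beta_i).
\]
These logarithms are finite, since a crossing message has $\beta_i>0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:time}]
We first check that $B\ge C/d$ for both values of $B$. At $w=1$, the inequality in \eqref{eq:tangent} reads $C_1\ge C+d^2$, so $C_2\ge C/d$. By \eqref{eq:C}, also $\ln(2q)=C+pC_2\ge(d+p)C/d=qC/d$.

Let $Z_t\triangleq F(U_\theta(t))$. For $t<\tau$ we have $U_\theta(t)<NC_2$. Since $\tau\ge1$ and steps are at most $C_2$, the level of $U_\theta(t)$ is at most $N+1$ for all $t\le\tau$. The first term of \eqref{eq:F} is negative and the other two are nondecreasing in $n$. Hence, for $t\le\tau$,
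\begin{equation}
Z_t\le\frac Cd(N+1)+\left(B-\frac Cd\right)\frac{1-r^{N+1}}{1-r}
=B+\frac CdN+r\left(B-\frac Cd\right)\frac{1-r^{N}}{1-r}\le C\,\Gamma(B). \label{eq:top}
\end{equation}
The last step uses $1/d=C_2/C_1$ and $r^{N-1}\ge\frac{\epsilon}{1-\epsilon}$, which holds by the definition of $N$.

At a history before stopping, conditioning on $\theta$ gives
\[
\E[Z_{t+1}-Z_t\mid Y^t=y^t]=\sum_i\rho_i(C+G_i)\ge C .
\]
The event $\{t<\tau\}$ is determined by $Y^t$. So for every integer $m\ge1$,
\begin{equation}
C\,\E[\min(\tau,m)]\le\sum_{t=0}^{m-1}\E\big[(Z_{t+1}-Z_t)\mathbf 1_{t<\tau}\big]
=\E[Z_{\min(\tau,m)}]-\E[Z_0]\le C\,\Gamma(B)-\E[Z_0]. \label{eq:telescope}
\end{equation}
Each expectation here is a finite sum. Letting $m\to\infty$ gives the first inequality of \eqref{eq:time} by monotone convergence.

For the second, $U_\theta(0)=-\ln(M-1)$. If $M\ge3$, then $Z_0=-\ln(M-1)$. If $M=2$, then $Z_0=B-rC_2$, which is either $(1-r)C_2$ or $C/q$, so $Z_0\ge0=-\ln(M-1)$.
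\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:sead}}
\label{sec:proof2}

\begin{IEEEproof}
Take $B=\ln(2q)/q$. By Lemma~\ref{lem:time}, it again suffices to show that $\sum_i\rho_iG_i\ge0$. Parts (b) and (c) of Lemma~\ref{lem:surplus} show that, whether or not $i$ is crossing,
\begin{equation}
U_i<0,\quad\beta_i\ge\tfrac12,\quad Q_i\ge\rho_i\qquad\implies\qquad G_i\ge0. \label{eq:easy}
\end{equation}
In particular, $G_i\ge0$ whenever $U_i<0$ and $Q_i\ge\frac12$.

\emph{Case 1: some $\rho_j\ge\frac12$.} Every such $j$ is isolated by \eqref{eq:S2}, so $G_j=0$. Every $i$ with $U_i<0$ has $Q_i=\rho_j\ge\frac12$, so $G_i\ge0$.

\emph{Case 2: all $\rho_i<\frac12$, and $P_0\ge P_1$.} Every $i\in S_1$ has $Q_i\ge\frac12$, so $G_i\ge0$. Now let $i\in S_0$. By \eqref{eq:S1},
\[
P_0-\rho_k\le P_1=Q_i\qquad\text{for every }k\in S_0 .
\]
Taking $k=i$ gives $1-\rho_i\le2Q_i$, that is, $\beta_i\ge\frac12$. Since $P_0\ge\frac12>\rho_i$, we may also take some $k\ne i$, which gives $\rho_i\le P_0-\rho_k\le Q_i$. Thus $G_i\ge0$ by \eqref{eq:easy}.

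\emph{Case 3: all $\rho_i<\frac12$, and $\alpha\triangleq P_1-P_0>0$.} Here $2P_0=1-\alpha$. By \eqref{eq:S1}, $\alpha\le\rho_i\le P_0$ for $i\in S_0$, so $P_0\ge\frac13$ and $P_1\le\frac23$. Let $\mu\triangleq\min\{d^2,\frac23d\}$. We show that
\begin{equation}
P_0G_i\ge\mu\alpha\quad\text{for }i\in S_0,\qquad\qquad P_1G_i\ge-\mu\alpha\quad\text{for }i\in S_1. \label{eq:balance}
\end{equation}
We use Lemma~\ref{lem:surplus}(b) for messages that are not crossing, and \eqref{eq:cross} for those that are.
\begin{itemize}
\item Let $i\in S_0$ be not crossing. From $1-\rho_i\le1-\alpha=2P_0$ we get $2\beta_i-1\ge P_1/P_0-1=\alpha/P_0$. Hence $P_0G_i\ge d^2\alpha\ge\mu\alpha$.

\item Let $i\in S_0$ be crossing. Then $G_i\ge d\ln\frac{P_1}{P_0}=d\ln\frac{1+\alpha}{1-\alpha}\ge2d\alpha$. Hence $P_0G_i\ge\frac23d\alpha\ge\mu\alpha$.

\item Let $i\in S_1$ be not crossing. Then $2\beta_i-1\ge2P_0-1=-\alpha$. Hence $P_1G_i\ge-\frac23d^2\alpha\ge-\mu\alpha$.

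\item Let $i\in S_1$ be crossing. Since $\beta_i=P_0(1+e^{U_i})$ and $1-|U_i|\le e^{U_i}\le1$, we have $\beta_i\le2P_0$ and $1-\beta_i\le\alpha+|U_i|$. As $2P_0d\le q$,
\[
G_i\ \ge\ d\,|U_i|-\frac{2P_0d^2}{q}\,(\alpha+|U_i|)\ \ge\ -\frac{2P_0d^2}{q}\,\alpha .
\]
With $4P_0P_1\le1$ and $2q=1+d$, this gives $P_1G_i\ge-\frac{d^2}{1+d}\alpha$. Finally, $\frac{d^2}{1+d}\le\min\{d^2,\frac12d\}\le\mu$.
\end{itemize}
This proves \eqref{eq:balance}. Therefore $S_0$ contributes at least $\mu\alpha$ to $\sum_i\rho_iG_i$, and $S_1$ contributes at least $-\mu\alpha$.
\end{IEEEproof}

The bounds on $\beta_i$ in this proof hold whether or not $i$ is crossing. They also confirm the statement in \cite[Thm.~3]{Antonini2023} that SEAD meets the hypotheses of the general theorem. In Cases 1 and 2 every $\beta_i$ is at least $\frac12$, and in Case 3 we have $\sum_i\rho_i(2\beta_i-1)\ge\alpha-P_1\alpha\ge0$. So \eqref{eq:H2} follows from \eqref{eq:V}. In all cases $\beta_i\ge\frac13$, and $V_i$ is the binary divergence between $q$ and $q-d\beta_i$, so $V_i\ge2d^2/9$ by Pinsker's inequality. The remaining hypotheses are immediate from \eqref{eq:S2} and Lemma~\ref{lem:step}.

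Case 3 covers every partition that SEAD allows. The maximizations in Appendix~B of the arXiv version of \cite{Antonini2023} are carried out under the condition $|P_0-P_1|\le1-2\rho_i$, which SEAD does not imply. For example, $S_0$ may hold one message of posterior $0.35$ while $S_1$ holds two, of posteriors $0.45$ and $0.2$. The proof above does not need that condition.

\section{Extension to Other Initial Distributions and to Individual Messages}
\label{sec:extension}

In this section $B=\ln(2q)/q$.

\subsection{Nonuniform Initial Distributions}

The uniform prior was used only to ensure $\tau\ge1$ and to evaluate $Z_0$. The first inequality of \eqref{eq:time} therefore holds under SEAD for any prior with entries in $(0,1-\epsilon)$. By \eqref{eq:Flow}, it has the following special case.

\begin{corollary}\label{cor:prior}
If $0<\rho_i(0)<\frac12$ for all $i$, then every SEAD encoder satisfies
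\begin{equation}
\E[\tau]\le\frac1C\sum_{i\in\Omega}\rho_i(0)\ln\frac{1-\rho_i(0)}{\rho_i(0)}+\Gamma(B).
\end{equation}
\end{corollary}

For these priors, this is the generalized bound of \cite[Sec.~VI]{Antonini2023}. If a uniform $K$-bit message is first sent uncoded, then for each $h$ there are $\binom Kh$ messages with posterior $p^hq^{K-h}$. When $q^K<\frac12$, applying Corollary~\ref{cor:prior} to that distribution and adding $K$ gives the systematic bound of the same section. When a prior entry is $\frac12$ or more, \eqref{eq:time} differs from the expression given there, and we claim only \eqref{eq:time}.

\subsection{A Bound for Each Message Under SED}

\begin{corollary}
Let the prior be uniform. Suppose that before stopping, both sets are nonempty and meet the SED constraint of \cite{Yang2022},
\begin{equation}
-\min_{k\in S_1}\rho_k\le P_0-P_1\le\min_{k\in S_0}\rho_k . \label{eq:sed}
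\end{equation}
Then the right side of \eqref{eq:seadbound} bounds $\E[\tau\mid\theta=i]$ for every $i\in\Omega$.
\end{corollary}

\begin{IEEEproof}
Neither \eqref{eq:sed} nor the surpluses change when the two labels are swapped, so assume $P_0\ge P_1$. Then \eqref{eq:S1} holds. If a message with $\rho_j\ge\frac12$ shared its set with another message $k$, that set would outweigh the other by at least $2\rho_k$, contrary to \eqref{eq:sed}. So \eqref{eq:S2} holds as well. Only Cases 1 and 2 of Sec.~\ref{sec:proof2} can occur, and there every $G_i$ is nonnegative. Hence \eqref{eq:telescope} holds with all expectations conditioned on $\theta=i$.
\end{IEEEproof}

\section{Conclusion}
\label{sec:conclusion}

Antonini \emph{et al.} \cite{Antonini2023} obtained their blocklength bounds by following the transmitted message through successive rounds of communication and confirmation. The potential \eqref{eq:F} accounts for all of those rounds at once, and reduces each bound to the one-step inequality $\sum_i\rho_iG_i\ge0$. With $B=C_2$, that inequality follows almost directly from the averaged drift constraint. With $B=\ln(2q)/q$, it holds term by term under SED. Under SEAD it holds on average, because the surplus on $S_0$ covers any deficit on $S_1$.

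\end{document}
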